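\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Short proofs of the uniform Convolution and Fourier Restriction
estimates for complex polynomial curves in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the uniform convolution and Fourier restriction
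estimates for complex polynomial curves in $\C^3$, in the full ranges stated
by Meade. Cramer's rule and Rouch\'e's theorem cut the curve into boundedly
many nearly monomial pieces, on which the required Jacobian bound is read off
from an explicit expansion. The convolution estimate then follows from one
refinement argument. The restriction estimate, together with a restricted
weak-type endpoint, follows from an induction on the $L^1$ norm of the
function being extended.
\end{abstract}

\section{Introduction and Statement of Results}

For a holomorphic curve $\gamma$ in $\C^3$, write
\[
L_\gamma=\det(\gamma',\gamma'',\gamma'''),\qquad
\lambda_\gamma=|L_\gamma|^{1/3},\qquad
d\sigma_\gamma=\lambda_\gamma(z)\,dz,
\]
where $dz$ is Lebesgue measure on $\C$. Let $\Gamma:\C\to\C^3$ be a
polynomial curve of degree at most $N$, and let $D$ be a disk or the whole
plane. Our first subject is the operator
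\[
T_\Gamma f(x)=\int_D f(x-\Gamma(z))\,d\sigma_\Gamma(z),\qquad x\in\C^3 .
\]
The three results stated in this section are those of Meade \cite{Meade}, and
carry the same numbers as there.

\begin{thm}\label{conv}
Let $(p_\theta,q_\theta)=\big(\frac6{3+\theta},\frac6{2+\theta}\big)$. For
$0<\theta<1$,
\[
\|T_\Gamma f\|_{L^{q_\theta}(\C^3)}\le C(N,\theta)\|f\|_{L^{p_\theta}(\C^3)} .
\]
For $\theta\in\{0,1\}$ and measurable $E,F\subset\C^3$,
\[
\langle T_\Gamma\chi_E,\chi_F\rangle\le C(N)\,|E|^{1/p_\theta}|F|^{1-1/q_\theta}.
\]
\end{thm}

\begin{cor}\label{local}
If $D$ is a disk, then $T_\Gamma$ is bounded from $L^p(\C^3)$ to $L^q(\C^3)$
whenever $(\frac1p,\frac1q)$ lies in the convex hull of $(0,0)$, $(1,1)$,
$(\frac12,\frac13)$, $(\frac23,\frac12)$ and is not one of the last two
points.
\end{cor}

For real curves, Christ \cite{Christ} introduced the method of refinements to
treat the moment curve. Bounds uniform over polynomial curves were obtained
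by Oberlin \cite{Oberlin} in the plane, by Dendrinos, Laghi and Wright
\cite{DLW} in three dimensions, and by Stovall \cite{StovallConv} in general.
The last two papers rest on the Jacobian inequality of Dendrinos and Wright
\cite{DW}. Chung and Ham \cite{ChungHam} treated special complex curves.
Meade reached all polynomial curves in $\C^3$ by carrying over the proof in
\cite{DW}. This requires successive decompositions for three polynomials,
convexity of the pieces, and control of cancellation in a triple line
integral.

The second estimate concerns the Fourier transform on $\C^3=\R^6$.

\begin{thm}\label{restr}
Let $1\le p<\frac76$ and $p'=6q$. Then, for Schwartz functions $f$,
\[
\|\hat f\circ\Gamma\|_{L^q(\sigma_\Gamma)}\le C(N,p)\|f\|_{L^p(\C^3)} .
\]
\end{thm}

Drury \cite{Drury} settled the real moment curve with his method of offspring
curves. Drury and Marshall \cite{DM} introduced the exponential
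parametrisation for degenerate curves. It was used by Bak, Oberlin and Seeger
\cite{BOS1,BOS3} for monomial curves, and by Dendrinos and M\"uller
\cite{DeM} for their perturbations. Stovall \cite{StovallRes} obtained the
full range for real polynomial curves, and Bak and Ham \cite{BakHam} treated
complex curves such as $(z,z^2,P(z))$.

The work closest to ours is that of de Dios Pont \cite{dDP}, who proved
Theorem~\ref{restr}, in every dimension, before \cite{Meade}. He obtains the
Jacobian inequality for monomial curves from the positivity of Schur
polynomials, and transfers it to general curves by compactness arguments. His
thesis \cite{dDPthesis} states a decomposition of polynomial curves over local
fields into boundedly many perturbed monomial curves, with applications that
include the restriction endpoint for real curves. For the analysis, both
\cite{dDP} and \cite{Meade} follow \cite{StovallRes}. They run Drury's
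iteration, with mixed-norm interpolation, where the torsion is nearly
constant. They then sum the dyadic scales using a Littlewood--Paley
inequality and a separate multilinear estimate.

We keep de Dios Pont's idea of comparing $\Gamma$ with monomial curves, and
simplify both halves of the argument.
\begin{itemize}
\item The monomial curve at a given scale is read off from the largest minor
of the Taylor coefficients of $\Gamma$. The errors are then small coefficient
by coefficient, so the Jacobian can be estimated term by term. No compactness,
convexity or integral representation is needed.
\item For restriction we prove that
$\int(|\E_\Gamma f|-1)_+\le C(N)\|f\|_{L^1(\sigma_\Gamma)}$ when $|f|\le1$,
where $\E_\Gamma$ is the extension operator. The proof is an induction on
$\|f\|_{L^1(\sigma_\Gamma)}$, for all curves of degree at most $N$ at once.
It replaces the iteration, the mixed norms, the square function and the
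separate multilinear estimate. It also shows that $\E_\Gamma$ is of
restricted weak type $(7,7)$.
\end{itemize}
The convolution argument is that of \cite{Christ,DLW,Meade}, arranged so that
the three variables need not be ordered by size. Other borrowed ideas are
credited where they appear.

Apart from Rouch\'e's and Plancherel's theorems and similar basic facts, we
quote two results. \emph{B\'ezout's theorem} \cite[Example 12.3.1]{Fulton}
says that three polynomial equations of degree at most $N$ in $\C^3$ have at
most $N^3$ isolated solutions. The \emph{Marcinkiewicz theorem}
\cite[Theorem 1.4.19]{Grafakos} concerns a linear operator of restricted weak
types $(a_0,b_0)$ and $(a_1,b_1)$, where $a_0\ne a_1$ and $b_0\ne b_1$. Such
an operator maps $L^a$ to $L^b$ if $a\le b$ and $(\frac1a,\frac1b)$ lies on
the open segment joining the points $(\frac1{a_i},\frac1{b_i})$, with a bound
depending only on the exponents and the two given constants.

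We write $A\lesssim B$ or $A=O(B)$ if $|A|\le C(N)B$, and $A\sim B$ if
$A\lesssim B\lesssim A$. We put $y_+=\max(y,0)$ and
$V(a_1,a_2,a_3)=\prod_{i<j}(a_j-a_i)$, and $|m|=m_1+m_2+m_3$ for a triple $m$
of positive integers. All our estimates are trivial if $L_\Gamma\equiv0$, so
we exclude that case.

\section{Decomposition of $\C$ into Monomial Pieces}

Let $\eps=\eps(N)>0$ be small. In this section and the next, the constants in
$O(\eps)$ do not depend on $\eps$. Given a centre $b\in\C$, write
\[
\Gamma(b+z)=\Gamma(b)+\sum_{j=1}^N v_jz^j,\qquad
\Delta_n=\det(v_{n_1},v_{n_2},v_{n_3}),
\]
where $n$ ranges over the triples $1\le n_1<n_2<n_3\le N$. Some $\Delta_n$ is
nonzero, because $L_\Gamma\not\equiv0$.

\begin{defn}
An interval $I\subset(0,\infty)$ is \emph{monomial at $b$} if there is an $n$
with $\Delta_n\ne0$ such that the coefficients in
$v_j=\sum_{i=1}^3c_{ij}v_{n_i}$ satisfy
\begin{equation}\label{small}
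|c_{ij}|\,r^{j}\le\eps\, r^{n_i}\qquad\text{for all } r\in I
\text{ and all } i,j \text{ with } j\ne n_i .
\end{equation}
We then call $\{z:|z-b|\in I\}$ a \emph{monomial annulus}.
\end{defn}

For such an interval put $\gamma(t)=\Gamma(b+e^t)$ and $z=e^t$. Then
\begin{equation}\label{deriv}
\gamma^{(k)}(t)=\sum_{i=1}^3\Big(\sum_{j=1}^N j^kc_{ij}z^j\Big)v_{n_i},
\qquad k\ge1 .
\end{equation}
For $m\in\{1,\dots,N\}^3$, not necessarily increasing, let
$c_m=\prod_i m_ic_{im_i}$. Thus $c_n=n_1n_2n_3$, and \eqref{small} gives
\begin{equation}\label{error}
|c_m|\,r_1^{m_1}r_2^{m_2}r_3^{m_3}\le N^3\eps\, r_1^{n_1}r_2^{n_2}r_3^{n_3}
\qquad\text{for } m\ne n \text{ and } r_1,r_2,r_3\in I .
\end{equation}
By the chain rule and the multilinearity of the determinant, for $|z|\in I$,
\begin{equation}\label{torsion}
z^6L_\Gamma(b+z)=L_\gamma(t)=\Delta_n\sum_m c_mV(m)z^{|m|}
=\Delta_nc_nV(n)z^{|n|}\big(1+O(\eps)\big).
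\end{equation}

The first lemma shows that, about any centre, most scales are monomial.
Choosing a maximal determinant and applying Cramer's rule is a classical
device, used for instance by Nagel, Stein and Wainger \cite{NSW}.

\begin{lemma}\label{scales}
For each $b$, the half-line $(0,\infty)$ is covered by at most $N^3$ intervals
that are monomial at $b$ and at most $2N^3$ \emph{exceptional} intervals of
the form $[\eps\rho,\rho/\eps]$, $\rho>0$.
\end{lemma}

\begin{proof}
Let $I_n$ be the set of $r>0$ at which $n$ maximises $|\Delta_n|r^{|n|}$.
These sets cover $(0,\infty)$. They are intervals, being defined by linear
inequalities in $\log r$. Suppose that $I_n$ is nonempty, so that
$\Delta_n\neq0$. By Cramer's rule, $c_{ij}\Delta_n$ is the determinant
obtained from $\Delta_n$ by replacing $v_{n_i}$ with $v_j$. Maximality
therefore gives
\[
|c_{ij}|\,r^{j-n_i}\le1\qquad\text{for } r\in I_n .
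\]
Let $I_n'$ be the interval of those $r$ for which both $\eps r$ and $r/\eps$
lie in $I_n$. Applying the last inequality at $r/\eps$ if $j>n_i$, and at
$\eps r$ if $j<n_i$, gives \eqref{small} on $I_n'$. Finally, each
$r\in I_n\setminus I_n'$ lies in $[\eps\rho,\rho/\eps]$ for an endpoint
$\rho\in(0,\infty)$ of $I_n$.
\end{proof}

\begin{lemma}\label{disk}
Let $\delta=\eps^{5N^3}$. If $L_\Gamma$ has no zero in the disk $|z-a|<\rho$,
then $(0,\delta\rho]$ is monomial at $a$.
\end{lemma}

\begin{proof}
The exceptional intervals at $a$ have total logarithmic length at most
$4N^3\log(1/\eps)$. Hence some $r\in(\delta\rho,\rho)$ lies in an interval
that is monomial at $a$, with triple $n$, say. By \eqref{torsion} and
Rouch\'e's theorem, $z^6L_\Gamma(a+z)$ has $|n|$ zeros in $|z|<r$. So $|n|=6$,
which forces $n=(1,2,3)$. Then $c_{ij}=0$ for $j<n_i$, since $v_j$ is another
of the basis vectors. Thus \eqref{small} persists when $r$ is decreased.
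\end{proof}

To combine the lemmas we group points by their nearest zero of $L_\Gamma$, as
in \cite{DW}.

\begin{propn}\label{cover}
Apart from finitely many points, $\C$ is covered by $O(1)$ monomial annuli.
\end{propn}

\begin{proof}
Let $Z$ consist of $0$ and the zeros of $L_\Gamma$, so that $\#Z\le3N$. Take
the monomial annuli given by Lemma~\ref{scales} at each $b\in Z$. A point
outside $Z$ that is not yet covered lies in one of the $O(1)$ sets
\[
X=\{z:\ \eps\rho\le|z-b|=\operatorname{dist}(z,Z)\le\rho/\eps\},
\]
where $b\in Z$ and $[\eps\rho,\rho/\eps]$ is exceptional at $b$. Since $X$
has diameter at most $2\rho/\eps$, it is covered by $O(1)$ disks of radius
$\delta\eps\rho$ with centres in $X$. By Lemma~\ref{disk}, each of these
disks, with its centre removed, is a monomial annulus.
\end{proof}

Cut each annulus into $O(1)$ sectors of aperture $\eps$. Each sector is the
one-to-one image, under $t\mapsto b+e^t$, of a \emph{strip}
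\[
S=\{t\in\C:\ e^{\Re t}\in I,\ \ \phi\le\Im t\le\phi+\eps\}.
\]
The first equality in \eqref{torsion} holds for every curve and gives
$\lambda_\gamma(t)=|e^t|^2\lambda_\Gamma(b+e^t)$. So this map carries
$\sigma_\gamma$ on $S$ to $\sigma_\Gamma$ on the sector, and we may work with
$\gamma$ on $S$ in place of $\Gamma$. When a strip is fixed we write
$\lambda=\lambda_\gamma$, and $\sigma$ for the restriction of $\sigma_\gamma$
to $S$.

\section{The Geometric Inequalities}

Fix a strip $S$. Define the Jacobian and the offspring curves of $\gamma$ by
\begin{gather*}
J(t_1,t_2,t_3)=\det\big(\gamma'(t_1),\gamma'(t_2),\gamma'(t_3)\big),\\
\gamma_h(t)=\gamma(t)+\gamma(t+h_2)+\gamma(t+h_3),\qquad h=(h_2,h_3)\in\C^2 .
\end{gather*}

\begin{lemma}\label{geom}
Let $\kappa=|n|/3\in[2,N]$, let $t_1,t_2,t_3\in S$, and let
$h=(t_2-t_1,t_3-t_1)$. Then
\begin{align}
\lambda(t_1)&\sim|\Delta_n|^{1/3}e^{\kappa\Re t_1},\label{weight}\\
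\lambda_{\gamma_h}(t_1)&\gtrsim\max_j\lambda(t_j),\label{offspring}\\
|J(t_1,t_2,t_3)|&\gtrsim\lambda(t_1)\lambda(t_2)\lambda(t_3)\,|V(t_1,t_2,t_3)|.
\label{jac}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{weight} is immediate from \eqref{torsion}. Put $z_j=e^{t_j}$
and $r_j=|z_j|$. Both sides of \eqref{offspring} and \eqref{jac} are symmetric
in the $t_j$, so we assume $r_1\le r_2\le r_3$. Two monomials in
$z_1,z_2,z_3$ of the same degree $d\le3N$ have arguments differing by at most
$3N\eps\le\pi/2$. Consequently,
\begin{equation}\label{nocancel}
\text{a sum of such monomials is at least as large in modulus as each of its terms.}
\end{equation}

From \eqref{deriv},
\[
L_{\gamma_h}(t_1)=\Delta_n\sum_m c_mV(m)\prod_{i=1}^3
\big(z_1^{m_i}+z_2^{m_i}+z_3^{m_i}\big).
\]
The term $m=n$ of the sum has modulus at least $r_3^{|n|}$ by
\eqref{nocancel}. The others are $O(\eps)r_3^{|n|}$ by \eqref{error}. With
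\eqref{weight}, this proves \eqref{offspring}.

In the same way, $J=\Delta_n\sum_mc_mD_m$, where $D_m=\det(z_j^{m_i})_{i,j}$.
For $m_1<m_2<m_3$ we have the classical expansion of a Schur polynomial,
\begin{equation}\label{schur}
D_m=V(z_1,z_2,z_3)\sum_{m_1\le i<m_2\le j<m_3}\ \sum_{i\le l<j}
z_1^{\,l}\,z_2^{\,i+j-1-l}\,z_3^{\,|m|-2-i-j}.
\end{equation}
To verify it, take $z_3=1$ by homogeneity. Subtracting consecutive rows gives
\[
D_m=(1-z_1)(1-z_2)\sum_{m_1\le i<m_2\le j<m_3}(z_1^iz_2^j-z_1^jz_2^i),
\]
and it remains to factor $z_2-z_1$ out of each summand.

The largest monomial in \eqref{schur} is $z_1^{m_1}z_2^{m_2-1}z_3^{m_3-2}$,
which occurs for $l=i=m_1$ and $j=m_2$. Put
$W=|V(z_1,z_2,z_3)|/(r_2r_3^2)$. Then \eqref{nocancel} gives
\[
|c_nD_n|\ge W\,r_1^{n_1}r_2^{n_2}r_3^{n_3}.
\]
Now let $m\ne n$. If $m$ has a repeated entry, then $D_m=0$. Otherwise we sort
the rows of $D_m$ and use \eqref{schur}. For some permutation $\tau$ this
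yields
\[
|c_mD_m|\le N^3W|c_m|\prod_i r_{\tau(i)}^{m_i}
\le N^6\eps\,W\prod_i r_{\tau(i)}^{n_i}
\le N^6\eps\,W\,r_1^{n_1}r_2^{n_2}r_3^{n_3},
\]
by \eqref{error} and the rearrangement inequality. So the term $m=n$
dominates, and
\[
|J|\gtrsim|\Delta_n|\,r_1^{n_1}r_2^{n_2-1}r_3^{n_3-2}\,|V(z_1,z_2,z_3)|
\ge|\Delta_n|(r_1r_2r_3)^{\kappa}\prod_{i<j}\frac{|z_j-z_i|}{\sqrt{r_ir_j}} .
\]
The last step holds because the exponents $n_1\le n_2-1\le n_3-2$ are ordered
like the $r_j$ and have mean $\kappa-1$. Finally,
\[
\frac{|z_j-z_i|}{\sqrt{r_ir_j}}=2\Big|\sinh\frac{t_j-t_i}2\Big|\gtrsim|t_j-t_i|,
\]
since $|\sinh(x+iy)|^2=\sinh^2x+\sin^2y$ and $|\Im(t_j-t_i)|\le\eps$. With
\eqref{weight}, this proves \eqref{jac}.
\end{proof}

From now on $\eps$ is fixed. Both applications use the following change of
variables.

\begin{lemma}\label{bezout}
For any choice of signs, the map
$\Phi=\pm\gamma(t_1)\pm\gamma(t_2)\pm\gamma(t_3)$ has real Jacobian $|J|^2$
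and is at most $N^3$-to-one on $S^3\cap\{V\ne0\}$.
\end{lemma}

\begin{proof}
The map is holomorphic, with complex Jacobian $\pm J$. The equation $\Phi=y$
is a polynomial system of degree at most $N$ in the variables $z_j=e^{t_j}$,
and these determine the $t_j\in S$. By \eqref{jac}, the solutions in
$S^3\cap\{V\ne0\}$ are nondegenerate, hence isolated. Now apply B\'ezout's
theorem.
\end{proof}

\section{Application to Convolution}

\begin{proof}[Proof of Theorem~\ref{conv}]
The main task is to show that
\begin{equation}\label{rwt}
\langle T_\Gamma\chi_E,\chi_F\rangle\lesssim|E|^{1/2}|F|^{2/3}
\end{equation}
for Borel sets $E,F$ of finite positive measure. By positivity and
Proposition~\ref{cover}, we may replace $T_\Gamma$ with
$Tf(x)=\int_Sf(x-\gamma(t))\,d\sigma(t)$ for a single strip $S$. By monotone
convergence we may take $S$ bounded. Then
$\Lambda=\langle T\chi_E,\chi_F\rangle$ is finite, and we may assume it is
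positive. In terms of $\alpha=\Lambda/|F|$ and $\beta=\Lambda/|E|$, the
required bound reads $|E|\gtrsim\alpha^4\beta^2$.

Following Christ \cite{Christ}, set
\[
F_1=\{x\in F:T\chi_E(x)\ge\alpha/2\},\qquad
E_1=\{y\in E:T^*\chi_{F_1}(y)\ge\beta/4\}.
\]
Then $\langle T\chi_E,\chi_{F_1}\rangle\ge\Lambda/2$ and
$\langle T\chi_{E_1},\chi_{F_1}\rangle\ge\Lambda/4$. Hence
$T\chi_{E_1}(x_0)\ge\alpha/4$ for some $x_0$.

For $s\in S$ and $\eta>0$, let
\[
B(s,\eta)=\{t\in S:\ \lambda(t)\min(1,|t-s|^2)<\eta\}.
\]
We claim that $\sigma(B(s,\eta))\lesssim\eta$. Integrating \eqref{weight}
gives $\sigma(\{\lambda<\eta\})\lesssim\eta$, which accounts for the points
with $|t-s|\ge1$. At the other points $\lambda(t)\sim\lambda(s)$, so they lie
in a disk of area $O(\eta/\lambda(s))$ and also have $\sigma$-measure
$O(\eta)$.

Let $c=c(N)>0$ be small, and let $\Omega\subset S^3$ be defined by the
conditions
\begin{align*}
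x_0-\gamma(t_1)&\in E_1, & \lambda(t_1)&\ge c\alpha,\\
x_0-\gamma(t_1)+\gamma(t_2)&\in F_1, & t_2&\notin B(t_1,c\beta),\\
x_0-\gamma(t_1)+\gamma(t_2)-\gamma(t_3)&\in E, &
t_3&\notin B(t_1,c\alpha)\cup B(t_2,c\alpha).
\end{align*}
Choose $t_1,t_2,t_3$ in turn. The conditions on the left allow sets of
$\sigma$-measure at least $\alpha/4$, $\beta/4$ and $\alpha/2$. Those on the
right remove at most half of each. Therefore
$\sigma^{\otimes3}(\Omega)\gtrsim\alpha^2\beta$. On $\Omega$ we have
\[
\lambda(t_2)|t_2-t_1|^2\gtrsim\beta,\qquad
\lambda(t_3)|t_3-t_2|^2\gtrsim\alpha,\qquad
\lambda(t_1)|t_3-t_1|^2\gtrsim\alpha .
\]
The first two bounds hold by definition. The third follows from
$\lambda(t_1)\ge c\alpha$ if $|t_3-t_1|\ge1$, and otherwise from
$\lambda(t_1)\sim\lambda(t_3)$ and $t_3\notin B(t_1,c\alpha)$. Multiplying the
three bounds and using \eqref{jac}, we find that
$|J|^2\gtrsim\alpha^2\beta\,\lambda(t_1)\lambda(t_2)\lambda(t_3)$ on $\Omega$.
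By Lemma~\ref{bezout},
\[
|E|\gtrsim\int_\Omega|J|^2\,dt_1\,dt_2\,dt_3
\gtrsim\alpha^2\beta\,\sigma^{\otimes3}(\Omega)\gtrsim\alpha^4\beta^2 .
\]

This proves \eqref{rwt}, which is the case $\theta=0$. The case $\theta=1$
follows from the identity
$\langle T_\Gamma\chi_E,\chi_F\rangle=\langle T_\Gamma\chi_{-F},\chi_{-E}\rangle$,
and the Marcinkiewicz theorem gives $0<\theta<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{local}]
Since $\sigma_\Gamma(D)<\infty$, the operator is bounded on $L^p$ for
$1\le p\le\infty$. Interpolate these bounds with those of Theorem~\ref{conv}.
\end{proof}

\section{Application to Restriction}

Let $x\cdot y$ be the real inner product on $\C^3=\R^6$. The extension
operator of a curve is
\[
\E_\Gamma f(x)=\int e^{ix\cdot\Gamma(z)}f(z)\,d\sigma_\Gamma(z).
\]
We first deduce Theorem~\ref{restr} from the following estimate, and then
prove the estimate.

\begin{propn}\label{main}
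There is a constant $K=K(N)$ such that, for every polynomial curve $\Gamma$ of
degree at most $N$ and every $f\in L^1(\sigma_\Gamma)$ with $|f|\le1$,
\begin{equation}\label{excess}
\int_{\C^3}\big(|\E_\Gamma f(x)|-1\big)_+\,dx\le K\|f\|_{L^1(\sigma_\Gamma)} .
\end{equation}
\end{propn}

\begin{proof}[Proof of Theorem~\ref{restr}]
For $\alpha>0$ we have $\sigma_{\Gamma/\alpha}=\alpha^{-1}\sigma_\Gamma$ and
$\E_{\Gamma/\alpha}f(x)=\alpha^{-1}\E_\Gamma f(x/\alpha)$. Applying
\eqref{excess} to $\Gamma/\alpha$ therefore gives, for $|f|\le1$,
\[
\alpha\,\big|\{|\E_\Gamma f|>2\alpha\}\big|
\le\int\big(|\E_\Gamma f|-\alpha\big)_+
\le K\alpha^{-6}\|f\|_{L^1(\sigma_\Gamma)} .
\]
So $\E_\Gamma$ is of restricted weak type $(7,7)$. It also maps
$L^1(\sigma_\Gamma)$ to $L^\infty$ with norm at most $1$. By the Marcinkiewicz
theorem it maps $L^{q'}(\sigma_\Gamma)$ to $L^{p'}(\C^3)$ when
$7<p'\le\infty$ and $\frac1{q'}+\frac6{p'}=1$, with norm at most $C(N,p)$.
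Duality gives the theorem.
\end{proof}

The proof of Proposition~\ref{main} uses Drury's representation of a triple
product as a superposition of extensions from offspring curves \cite{Drury}.
Splitting according to the size of the Vandermonde determinant, so as to get
a self-improving endpoint inequality, is an idea of Bak, Oberlin and Seeger
\cite{BOS1}. We need one known computation (compare \cite{BakHam}) for
$v(h)=V(0,h_2,h_3)$.

\begin{lemma}\label{sublevel}
For every $a>0$ there is a set $H=\{h\in\C^2:|v(h)|\le s\}$, $s>0$, such that
$|H|=a$ and $\int_{\C^2\setminus H}|v|^{-2}\,dh\lesssim a^{-1/2}$.
\end{lemma}

\begin{proof}
Substituting $h_3=wh_2$ and integrating first in $h_2$ gives
\[
|\{|v|\le s\}|=C_0s^{4/3},\qquad
C_0=\frac\pi2\int_\C|w(w-1)|^{-4/3}\,dw<\infty .
\]
It follows that $\int_{|v|>s}|v|^{-2}\,dh=2C_0s^{-2/3}$. Take $s$ with
$C_0s^{4/3}=a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
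If $\|f\|_{L^1(\sigma_\Gamma)}\le1$, the left side of \eqref{excess} vanishes.
Assume that \eqref{excess} holds for all curves of degree at most $N$ and all
functions bounded by $1$ with $L^1$ norm at most $R$. It suffices to prove it,
with the same $K$, when $\|f\|_{L^1(\sigma_\Gamma)}\le2R$. We use a small
parameter $\eta>0$. No implicit constant below depends on $\eta$, $K$ or $R$.

\medskip\noindent\emph{Step 1: reduction to triple products.}
Split $f$ into $M=O(1)$ parts $f^{(j)}$, carried by disjoint sets each of
which lies in one sector. Then
$(|\E_\Gamma f|-1)_+\le\sum_j(M|\E_\Gamma f^{(j)}|-1)_+$. So it is enough to
prove
\begin{equation}\label{goal}
\int(M|u|-1)_+\le K\|f\|_1,\qquad u=\E_\gamma f,
\end{equation}
when $f$ vanishes outside one strip $S$, $|f|\le1$ and $\|f\|_1\le2R$. Here
$\|\cdot\|_1$ is the norm of $L^1(\sigma)$.

For $k,l\in\Z$ put
\[
f_k=f\chi_{\{2^k\le\lambda<2^{k+1}\}},\qquad u_k=\E_\gamma f_k,\qquad
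\omega_{kl}=2^{|k-l|/8}.
\]
We compare each $u_l$ with the largest one, in the spirit of \cite{BG}. Fix
$x$, and let $Q=\sup_{k,l}\omega_{kl}|u_k^2u_l|(x)$. Since
$\sum_k|u_k(x)|\le\|f\|_1$, some $k$ maximises $|u_k(x)|$. For this $k$ and
every $l$ we have $|u_l(x)|^3\le|u_k^2u_l|(x)\le Q/\omega_{kl}$. Taking cube
roots and summing over $l$ gives $(M|u(x)|)^3\le AQ$, with $A=A(N)$. As
$(y-1)_+\le(y^3-1)_+$ for $y\ge0$, we conclude that
\begin{equation}\label{pointwise}
(M|u|-1)_+\le\sum_{k,l}\big(A\omega_{kl}|u_k^2u_l|-1\big)_+ .
\end{equation}

\medskip\noindent\emph{Step 2: splitting one product.}
Fix $k$ and $l$, and write $\omega=\omega_{kl}$ and $\mu=\max(k,l)$. Let
$P=2^{2k+l-\mu}$ be the product of the two smallest of $2^k,2^k,2^l$, so that
\begin{equation}\label{gain}
P^{1/2}2^{-\mu}\le2^{-|k-l|/2}=\omega^{-4}.
\end{equation}
In the variables $(t_1,t_2,t_3)=(t,t+h_2,t+h_3)$,
\begin{gather*}
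A\omega\,u_k^2u_l(x)=\int_{\C^2}\int_\C e^{ix\cdot\gamma_h(t)}F(t,h)\,dt\,dh,\\
F(t,h)=A\omega\,(f_k\lambda)(t_1)\,(f_k\lambda)(t_2)\,(f_l\lambda)(t_3).
\end{gather*}
Let $t_*=t_1$ if $\mu=k$, and $t_*=t_3$ otherwise. Because $|f|\le1$,
\begin{equation}\label{Fbounds}
|F|\lesssim\omega P\,|f_\mu(t_*)|\,\lambda(t_*)
\qquad\text{and}\qquad
|F|\lesssim\omega\,|f_\mu(t_*)|\,\lambda(t_1)\lambda(t_2)\lambda(t_3).
\end{equation}
Take $H$ from Lemma~\ref{sublevel} with
\[
|H|=\eta\,\omega^{-2}P^{-1}.
\]
Write $A\omega\,u_k^2u_l=U_1+U_2$, where $U_1$ is the contribution of $h\in H$
and $U_2$ is that of $h\notin H$. Since $y-\frac12\le y^2$,
\begin{equation}\label{split}
(|U_1+U_2|-1)_+\le(|U_1|-\tfrac12)_++(|U_2|-\tfrac12)_+
\le(2|U_1|-1)_++|U_2|^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the induction hypothesis controls $U_1$.}
Define $g_h(t)=2|H|F(t,h)/\lambda_{\gamma_h}(t)$ where $F(t,h)\ne0$, and
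$g_h(t)=0$ elsewhere. Then
\[
2U_1=\frac1{|H|}\int_H\E_{\gamma_h}g_h\,dh .
\]
Where $F\ne0$ we have $\lambda_{\gamma_h}(t)\gtrsim\lambda(t_*)$, by
\eqref{offspring}. The first bound in \eqref{Fbounds} thus gives
\[
|g_h|\lesssim\eta\,\omega^{-1},\qquad
\|g_h\|_{L^1(\sigma_{\gamma_h})}\lesssim\eta\,\omega^{-1}\|f_\mu\|_1 .
\]
If $\eta$ is small in terms of $N$, it follows that $|g_h|\le1$ and
$\|g_h\|_{L^1(\sigma_{\gamma_h})}\le R$. Moreover $\gamma_h(t)=\Gamma_h(e^t)$,
where
\[
\Gamma_h(z)=\Gamma(b+z)+\Gamma(b+e^{h_2}z)+\Gamma(b+e^{h_3}z)
\]
is again a polynomial curve of degree at most $N$. The function $g_h$ vanishes
outside $S$, and on $S$ the substitution $z=e^t$ is one-to-one and carries
$\sigma_{\gamma_h}$ to $\sigma_{\Gamma_h}$. So the induction hypothesis
applies to $\E_{\gamma_h}g_h$. By Jensen's inequality,
\begin{equation}\label{U1}
\int(2|U_1|-1)_+\le\frac1{|H|}\int_H\int\big(|\E_{\gamma_h}g_h|-1\big)_+\,dx\,dh
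\lesssim K\eta\,\omega^{-1}\|f_\mu\|_1 .
\end{equation}

\medskip\noindent\emph{Step 4: Plancherel's theorem controls $U_2$.}
By Lemma~\ref{bezout}, $U_2(x)=\int e^{ix\cdot y}G(y)\,dy$, where $G(y)$ is the
sum of $F/|J|^2$ over the at most $N^3$ points $(t,h)$ with $\gamma_h(t)=y$,
$h\notin H$ and $F\neq0$. Apply Plancherel's theorem, use Cauchy--Schwarz on
this sum, and change variables back. Together with \eqref{jac} and the second
bound in \eqref{Fbounds}, this gives
\[
\int|U_2|^2\lesssim\iint_{h\notin H,\,F\ne0}\frac{|F|^2}{|J|^2}\,dt\,dh
\lesssim\omega^2\int_{\C^2\setminus H}\frac{dh}{|v(h)|^2}\int|f_\mu(t)|^2\,dt .
\]
The last integral is at most $2^{-\mu}\|f_\mu\|_1$. By Lemma~\ref{sublevel}
and \eqref{gain},
\begin{equation}\label{U2}
\int|U_2|^2\lesssim\eta^{-1/2}\omega^3P^{1/2}2^{-\mu}\|f_\mu\|_1
\le\eta^{-1/2}\omega^{-1}\|f_\mu\|_1 .
\end{equation}

\medskip\noindent\emph{Step 5: closing the induction.}
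We have $\sum_{k,l}\omega_{kl}^{-1}\|f_{\max(k,l)}\|_1\lesssim\|f\|_1$. Hence
\eqref{pointwise}, \eqref{split}, \eqref{U1} and \eqref{U2} yield
\[
\int(M|u|-1)_+\le C_1\big(\eta K+\eta^{-1/2}\big)\|f\|_1,\qquad C_1=C_1(N).
\]
Fix $\eta=\eta(N)$ small enough for Step 3 and such that $C_1\eta\le\frac12$.
With $K=2C_1\eta^{-1/2}$, which depends only on $N$, we obtain \eqref{goal}.
\end{proof}

\end{document}
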